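# The boundary of the Hénon horseshoe locus, by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arai, Ishii and Takahasi proved that the boundary of the horseshoe locus of the Hénon family consists of two monotone pieces, and that its right-hand slope at the Chebyshev parameter lies between 9/8 and 23/8. Their proof uses complex dynamics and computer assistance. We give a short real-variable proof of both results that can be checked by hand. It also gives the two one-sided slopes exactly: they are $\pm3/\sqrt2-1/8$.

## 1. Introduction

Let $f_{a,b}(x,y)=(x^2-a-by,\,x)$ with $a\in\mathbb R$ and $b\neq0$. The *horseshoe locus* $\mathcal H$ is the set of $(a,b)$ for which the non-wandering set $\Omega$ is uniformly hyperbolic and $f_{a,b}|_\Omega$ is conjugate to the full 2-shift.

**Known results.** Devaney and Nitecki [DN] showed that $(a,b)\in\mathcal H$ for large $a$. Arai and Ishii [AI] proved, with computer assistance, that
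$$\mathcal H=\{(a,b):a>a_{\rm tgc}(b)\}$$
for a real-analytic function $a_{\rm tgc}$ on $\mathbb R\setminus\{0\}$, and that the maximal entropy locus is $\{a\ge a_{\rm tgc}(b)\}$. The case $|b|<0.06$ is due to Bedford and Smillie [BS]. Monotonicity of $a_{\rm tgc}$ was left open in [AI].

The two main results of Arai, Ishii and Takahasi [AIT, Theorems 1.1 and 1.4] are:

* $9/8<\lim_{b\to+0}a_{\rm tgc}'(b)<23/8$.
* The function $a_{\rm tgc}$ is strictly decreasing for $b<0$ and strictly increasing for $b>0$. Its two limiting slopes at $0$ differ, so $(2,0)$ is the only corner of the boundary curve.

Their proof is the only one I know of. It encloses complex tangency loci in about a hundred "tin cans" in $\mathbb C^2$, verifies the enclosures and crossed mapping conditions by computer, and applies the Schwarz lemma.

**What is new.** Put
$$\alpha(b)=\sup\{a:(a,b)\notin\mathcal H\}.$$
By the defining property of $a_{\rm tgc}$, we have $\alpha=a_{\rm tgc}$. We work directly with $\alpha$.

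**Theorem.** *The function $\alpha$ is finite and $C^1$ on $\mathbb R\setminus\{0\}$, and $\alpha(b)\to2$ as $b\to0$. Moreover,*
$$\lim_{b\to\pm0}\alpha'(b)=\pm\frac3{\sqrt2}-\frac18, \tag{A}$$
$$\operatorname{sgn}(b)\,\alpha'(b)>\tfrac12\max(1,|b|)\qquad\text{for all }b\ne0. \tag{B}$$

The limits in (A) are $1.99632\ldots$ and $-2.24632\ldots$, so the theorem contains both results of [AIT].

The proof uses no result of [AIT], [AI] or [BS]. Its tools are the Banach and Schauder–Tychonoff fixed point theorems and the classical facts in Section 2. We neither use nor reprove the statements of [AI] that the curve is analytic and that entropy is not maximal below it.

**The idea.** Every bounded orbit of $y\mapsto y^2-a$ satisfies
$$y_0^2=\tfrac23(a-2)+\tfrac14(y_1+2)^2+\sum_{n\ge2}4^{-n}(y_n-2)^2 .$$
For $a\ge2$, the square root of the right side is a contraction in the supremum norm, because the weights add up to less than 1.

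Section 3 obtains such an identity for the Hénon map from a single tangent orbit of a special kind. The identity shows that this tangency lies on the graph of $\alpha$, and it gives the slope there. Section 4 constructs the orbit, and Section 5 evaluates the slope.

Coding Hénon orbits by a square-root contraction is due to Sterling and Meiss [SM], who recovered the Devaney–Nitecki region in this way. The itinerary of our tangent orbit was found numerically by Sterling, Dullin and Meiss [SDM]. Pairing with an adjoint solution is the usual device of Melnikov's method. The new step is to keep the quadratic terms in this pairing, which gives a contraction valid all the way to the boundary.

## 2. Orbits as sequences

We identify the orbit $(y_n,y_{n-1})_{n\in\mathbb Z}$ of $f_{a,b}$ with the sequence $y$, which solves
$$y_n^2=a+y_{n+1}+by_{n-1}.$$
Let $K$ be the set of points whose full orbit is bounded. It is classical that $K$ is compact and contains $\Omega$ [DN, FM].

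Orbits $(v_n,v_{n-1})$ of tangent vectors along $y$ are the solutions of $L_yv=0$, where
$$(L_yv)_n=2y_nv_n-v_{n+1}-bv_{n-1}.$$
Write $\|\cdot\|$ for the norm of $\ell^\infty=\ell^\infty(\mathbb Z)$, and $e_0$ for the indicator sequence of $\{0\}$. The following criterion is standard (compare [H, Theorem 7.6.5]). We include its proof.

**Lemma 1.** *If the operators $L_y$, for all bounded orbits $y$, have uniformly bounded inverses on $\ell^\infty$, then $K$ is hyperbolic. Conversely, if $K$ is hyperbolic, then $e_0\in L_y\ell^\infty$ for every bounded orbit $y$.*

*Proof.* For a tangent orbit $v$, let $v^+$ equal $v$ for $n\ge0$ and $0$ for $n<0$. Then $g=L_yv^+$ has entries $g_0=bv_{-1}$ and $g_{-1}=-v_0$, and vanishes elsewhere.

Suppose the inverses are uniformly bounded. Conjugating $L_y$ by $\operatorname{diag}(\rho^{|n|})$ changes it by $O(\rho-1)$ in norm, so it stays uniformly invertible for some $\rho>1$. Hence $h=L_y^{-1}g$ satisfies $|h_n|\le c\rho^{-|n|}\|g\|$, with $c$ uniform.

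The tangent orbit $v^u=v^+-h$ equals $-h$ for $n<0$, and $v^s=v-v^u$ equals $h$ for $n\ge0$. So $v$ is the sum of a backward bounded and a forward bounded tangent orbit. This decomposition is unique because $L_y$ is injective on $\ell^\infty$. It defines an invariant splitting, and the bound on $h$ gives uniform exponential rates.

Conversely, suppose $K$ is hyperbolic. Take $(v_0,v_{-1})=(0,1/b)$ and let $v^u$ be the unstable part of $v$. Then $v^+-v^u$ is bounded and $L_y(v^+-v^u)=e_0$. ∎

## 3. Completing the square

**Definition.** A *fold* at $b\neq0$ is a triple $(a,x,w)$, where $a>0$, $x$ is a bounded orbit of $f_{a,b}$, and $w$ is a real sequence, such that
$$2x_nw_n=w_{n-1}+bw_{n+1}\qquad(n\in\mathbb Z), \tag{1}$$
$$w_0=-1,\qquad 0<w_{\pm n}\le\tfrac12|w_{\pm(n-1)}|\qquad(n\ge1), \tag{2}$$
$$|x_0|<\inf_{n\ne0}|x_n|. \tag{3}$$

By (2), $|w_n|\le2^{-|n|}$. By (1),
$$\sum_nw_n(L_xh)_n=0\qquad\text{for all }h\in\ell^\infty. \tag{4}$$
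In particular $e_0\notin L_x\ell^\infty$.

The ratios $w_{n+1}/w_n$ are bounded. For $n\ge0$ this is (2). For $n<0$ it follows from (2) and $bw_{n+1}/w_n=2x_n-w_{n-1}/w_n$. So the following sums converge absolutely:
$$W=-\sum_nw_n,\qquad V=\sum_nw_nx_{n-1},\qquad C=\sum_n\frac{w_{n+1}^2}{4w_n}.$$

Taking $h=x$ in (4) gives
$$a+x_0^2=\sum_{n\ne0}w_n(a+x_n^2).$$
Together with (3), this yields
$$\theta:=\Big(\sum_{n\ne0}w_n\Big)^{1/2}<1,\qquad 0<W=1-\theta^2<1. \tag{5}$$

**Proposition 2.** *Let $(a,x,w)$ be a fold at $b$. Then $\alpha(b)=a$, and*
$$\alpha(b+\eta)\le\alpha(b)+\frac VW\,\eta+\frac CW\,\eta^2\qquad\text{whenever }b+\eta\neq0. \tag{6}$$
*There is no other fold at $b$.*

*Proof.* Fix parameters $(a',b')$ with $b'=b+\eta\ne0$, and put
$$\delta=W(a'-a)-V\eta-C\eta^2,\qquad z_n=x_n+\frac{\eta\, w_{n+1}}{2w_n}.$$
The sequence $z$ is bounded.

**The identity.** For $y\in\ell^\infty$ let $F_n(y)=y_n^2-a'-y_{n+1}-b'y_{n-1}$. With $h=y-x$, and $L_x$ taken at $b$, we have
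$$F_n(y)=(L_xh)_n+h_n^2-\eta h_{n-1}-(a'-a)-\eta x_{n-1}.$$
Multiply by $w_n$ and sum. By (4),
$$\sum_nw_nF_n(y)=W(a'-a)-V\eta+\sum_n\big(w_nh_n^2-\eta w_{n+1}h_n\big).$$
Complete each square, and apply the result to every shift of $y$:
$$\sum_nw_nF_{k+n}(y)=\delta+\sum_nw_n(y_{k+n}-z_n)^2\qquad(k\in\mathbb Z). \tag{7}$$

The operator $(Jg)_k=\sum_nw_ng_{k+n}$ is invertible on $\ell^\infty$, since $\|J+I\|\le\theta^2<1$. Therefore a bounded sequence $y$ is an orbit of $f_{a',b'}$ if and only if
$$(y_k-z_0)^2=\delta+\sum_{n\ne0}w_n(y_{k+n}-z_n)^2\qquad\text{for all }k. \tag{8}$$

**Coding.** Assume from now on that $\delta\ge0$. For $s\in\{\pm1\}^{\mathbb Z}$ define $T_s:\ell^\infty\to\ell^\infty$ by
$$(T_sy)_k=z_0+s_k\Big(\delta+\sum_{n\ne0}w_n(y_{k+n}-z_n)^2\Big)^{1/2}.$$
The triangle inequality in $\ell^2$ gives $\|T_sy-T_sy'\|\le\theta\|y-y'\|$. So $T_s$ has a unique fixed point $y(s)$. By (8), these fixed points are exactly the bounded orbits of $f_{a',b'}$.

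The bound $\|y(s)\|\le\|T_s0\|/(1-\theta)$ is uniform in $s$. If $s^j\to s$, every coordinatewise limit point of $y(s^j)$ is fixed by $T_s$, by dominated convergence. Hence $s\mapsto(y_0(s),y_{-1}(s))$ is a continuous map onto $K$. By uniqueness of the fixed point, it intertwines the shift with $f_{a',b'}$.

It follows that periodic points are dense in $K$, so $K=\Omega$. If $\delta>0$, then $s_k=\operatorname{sgn}(y_k(s)-z_0)$, so the map is a conjugacy.

**Hyperbolicity.** Let $y$ be a bounded orbit of $f_{a',b'}$ with $\mu:=\inf_k|y_k-z_0|>0$. Differentiating (7) at $y$ in a direction $v\in\ell^\infty$ gives
$$(JL_yv)_k=-2(y_k-z_0)\,(v-Bv)_k,\qquad (Bv)_k=\sum_{n\ne0}w_n\frac{y_{k+n}-z_n}{y_k-z_0}\,v_{k+n}.$$
By Cauchy–Schwarz and (8), $\|B\|\le\theta$. Since $J$ is invertible and $\|J\|\le2$, we conclude that
$$\mu>0\ \Longrightarrow\ L_y\text{ is invertible and }\|L_y^{-1}\|\le\frac1{(1-\theta)\mu}. \tag{9}$$

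If $\delta>0$, then (8) gives $\mu\ge\sqrt\delta$ for every bounded orbit. So $(a',b')\in\mathcal H$ by Lemma 1. In particular $(a',b)\in\mathcal H$ for all $a'>a$.

At $(a',b')=(a,b)$ we have $\delta=0$, so $K=\Omega$ still holds. But $e_0\notin L_x\ell^\infty$, so $(a,b)\notin\mathcal H$ by Lemma 1. This proves $\alpha(b)=a$ and (6).

**Uniqueness.** Let $(\hat a,\hat x,\hat w)$ also be a fold at $b$. Then $\hat a=\alpha(b)=a$. By symmetry we may assume $|x_0|\le|\hat x_0|$. Take $(a',b')=(a,b)$, so that $\delta=0$ and $z=x$.

Since $L_{\hat x}$ is not invertible, (9) gives $\inf_k|\hat x_k-x_0|=0$. By (3) for $\hat x$, this forces $\hat x_0=x_0$. Then (8) at $k=0$ gives $\hat x=x$.

By (1), the Wronskian $\Delta_n=w_n\hat w_{n+1}-w_{n+1}\hat w_n$ satisfies $\Delta_{n-1}=b\Delta_n$. It tends to $0$ at both ends, so it vanishes identically. As $w_0=\hat w_0$ and no $w_n$ is zero, $\hat w=w$. ∎

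## 4. Existence of a fold

Fix $b\ne0$ and put
$$\varepsilon=\operatorname{sgn}b,\qquad p=\min(1,1/|b|),\qquad q=\min(1,|b|),\qquad\beta=pq.$$
One of $p,q$ equals $1$ and the other equals $\beta$. In the variables $\xi=px$ and $A=p^2a$, the orbit equation and (1) become
$$R_n:=A+p\xi_{n+1}+\varepsilon q\xi_{n-1}-\xi_n^2=0,\qquad 2\xi_nw_n=pw_{n-1}+\varepsilon qw_{n+1}. \tag{10}$$
This system is invariant under the *reflection* $(\xi_n,w_n,p,q)\mapsto(\varepsilon\xi_{-n},w_{-n},q,p)$.

We look for a solution of the form
$$\xi=(\dots,\varepsilon u_{-3},\ \varepsilon u_{-2},\ -\varepsilon u_{-1},\ t,\ -u_1,\ u_2,\ u_3,\dots),\qquad \xi_0=t,$$
$$w_0=-1,\qquad w_{\pm n}=r_{\pm1}r_{\pm2}\cdots r_{\pm n}\quad(n\ge1).$$
Put $m=p(2-q)$, so that $p\le m\le2$, and
$$d_1=2u_1+\varepsilon qr_2,\qquad d_n=2u_n-\varepsilon qr_{n+1}\quad(n\ge2).$$
To each unknown we attach an interval and a function.

| unknown | interval | function |
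|---|---|---|
| $u_n$ $(n\ge1)$ | $[m,5]$ | $R_n$ |
| $A$ | $[2+\beta,11]$ | $-R_0=t^2+pu_1+qu_{-1}-A$ |
| $r_n$ $(n\ge1)$ | $[0,\frac12]$ | $p-r_nd_n$ |
| $t$ | $[-\frac\beta2,\frac\beta2]$ | $-2t-pr_{-1}-\varepsilon qr_1$ |

The rows for $u_{-n}$ and $r_{-n}$ are obtained by reflection: negate the indices, exchange $p$ and $q$, and replace $t$ by $\varepsilon t$. Let $Q$ be the product of all the intervals.

*A common zero of these functions in $Q$ gives a fold.* Indeed, the first two rows give the first equation of (10), and the last two rows give the second. No $r_n$ can vanish, since $p,q>0$, so (2) holds. Finally $|t|\le\beta/2$ and $u_n\ge\beta$ for all $n\neq0$, so (3) holds.

**Proposition 3.** *The functions have a common zero in $Q$ that satisfies*
$$u_n\le A\quad(n\neq0),\qquad u_{\pm1}\ge\sqrt2,\qquad r_1\le p/2,\qquad r_{-1}\le q/2. \tag{11}$$

*Proof.* We follow the usual proof of the Poincaré–Miranda theorem. Define a map $Q\to Q$ by adding to each unknown its function and then taking the nearest point of its interval. This map is continuous in the product topology, so it has a fixed point by the Schauder–Tychonoff theorem.

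At this point, *a function can be positive only if its unknown is at the right endpoint, and negative only if its unknown is at the left endpoint.* We check row by row that neither happens. By reflection, it suffices to treat $u_n$ and $r_n$ for $n\ge1$.

**The unknowns $u_n$.** If $u_n=5$, then $R_n\le11+5+5-25<0$. So $R_n$ is never positive, and for each $n\geq1$ either $R_n=0$ or $u_n=m\le2$.

Let $M=\sup_{n\ge0}|\xi_n|$. If $M>A$, then $M>2$, and hence
$$M^2\le A+(1+\beta)M<(2+\beta)M\le AM,$$
a contradiction. Thus $M\le A$. Now if $u_n=m$, then
$$R_n\ge A+pm-qA-m^2=(1-q)(A-pm)\ge0.$$
So $R_n=0$ in all cases.

**The unknown $A$.** From $R_1=0$ we get
$$u_1^2=A+pu_2+\varepsilon qt\ge2+\beta/2+pm.$$
Hence $u_1\ge\sqrt2$, and likewise $u_{-1}\ge\sqrt2$.

For the rest of this step we may assume, by reflection, that $p=1$. Then $m=2-\beta$, and $u_1^2\ge4-\beta/2\ge(2-\beta/4)^2$. Therefore
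$$2+\beta<2-\beta/4+\sqrt2\,\beta\le t^2+pu_1+qu_{-1}<11.$$
So $-R_0$ would be positive at the left endpoint and negative at the right one. Hence it vanishes.

**The unknowns $r_n$.** The function $p-r_nd_n$ is positive if $r_n=0$. It is at most $0$ if $r_n=\frac12$ and $d_n\ge2p$. So it vanishes once we know that $d_n\ge2p$. There are three cases.

* If $u_n\ge\sqrt2$, then $d_n\ge2\sqrt2-\frac12>2$, which also gives $r_n=p/d_n\le p/2$. This covers $n=1$. It also covers $\varepsilon=1$, $n\ge3$, because there $u_n^2\ge A+pu_{n+1}\ge2+p^2$.
* If $\varepsilon=-1$ and $n\ge2$, then $d_n\ge2u_n\ge2p$.
* Let $\varepsilon=1$ and $n=2$. Since $u_1\le A$ and $u_3^2\ge2+p^2\ge3p^2$, we have
$$u_2^2=A+pu_3-qu_1\ge\sqrt3\,p^2>(\tfrac54p)^2.$$
By the first case $r_3\le p/2$, so $d_2\ge\frac52p-\frac12p=2p$.

**The unknown $t$.** We have shown that $r_1\le p/2$, and by reflection $r_{-1}\le q/2$. Thus $|pr_{-1}+\varepsilon qr_1|\le\beta$. The last function is therefore nonnegative if $t=-\beta/2$ and nonpositive if $t=\beta/2$. So it vanishes too. ∎

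## 5. Proof of the theorem

**The slope formula.** By Propositions 2 and 3, there is exactly one fold at each $b\ne0$, and $\alpha(b)=A/p^2$ is finite. In particular, the common zero in $Q$ is unique.

The intervals and functions depend continuously on $b$. By compactness and uniqueness, so does each coordinate of the zero. By dominated convergence, $\sigma=V/W$ and $\kappa=C/W$ are continuous in $b$.

Applying (6) at $b$ and at $b+\eta$ gives
$$\sigma(b+\eta)\,\eta-\kappa(b+\eta)\,\eta^2\le\alpha(b+\eta)-\alpha(b)\le\sigma(b)\,\eta+\kappa(b)\,\eta^2.$$
Hence $\alpha$ is $C^1$, and
$$\alpha'(b)=V/W. \tag{12}$$

**Proof of (B).** We have
$$\varepsilon pV=\sum_n\varepsilon\, w_{n+1}\xi_n.$$
The terms with $n\le-2$ are positive. The term $n=-1$ equals $u_{-1}\ge\sqrt2$. For $n\ge0$, (2) and (10) give
$$|w_{n+1}\xi_n|\le\tfrac12|w_n\xi_n|\le\tfrac14\big(|w_{n-1}|+|w_{n+1}|\big).$$
As $|w_n|\le2^{-|n|}$, these bounds add up to at most $\frac14(\frac52+1)=\frac78$. Thus
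$$\varepsilon pV\ge\sqrt2-\tfrac78>\tfrac12.$$
Since $0<W<1$ and $1/p=\max(1,|b|)$, (B) follows from (12).

**Proof of (A).** Let $b\to0$ with fixed sign $\varepsilon$. Then $p=1$, $\xi=x$, $A=\alpha(b)$, $q=\beta\to0$ and $m\to2$.

Consider any coordinatewise limit point of the unknowns. By the intervals and (11), it has $t=0$, $r_{-1}=0$, and $2\le u_n\le A$ for $n\ge1$. The equations $R_0=R_1=0$ become
$$A=u_1,\qquad A^2=A+u_2\le2A.$$
So $A=2$, and $u_n=2$ for all $n\ge1$. The equation $R_{-1}=0$ then gives $u_{-1}=\sqrt2$, and $r_nd_n=1$ gives $r_n=\frac14$ for $n\ge1$.

These values do not depend on the limit point. Hence $\alpha(b)\to2$, and
$$(x_{-1},x_0,x_1,x_2,x_3,\dots)\to(-\varepsilon\sqrt2,\,0,\,-2,\,2,\,2,\dots).$$
Also $w_n\to4^{-n}$ and $w_{-n}\to0$ for $n\ge1$. By dominated convergence,
$$W\to1-\sum_{n\ge1}4^{-n}=\frac23,\qquad V\to\varepsilon\sqrt2-\frac2{16}+2\sum_{n\ge3}4^{-n}=\varepsilon\sqrt2-\frac1{12}.$$
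By (12), $\alpha'(b)\to3\varepsilon/\sqrt2-1/8$. ∎

**Remark.** The approximate slopes tabulated in the arXiv version of [AIT] provide a check. Their value at $b=-0$ is $-2.246320$, which agrees with (A) to all digits shown. Their value $2.000001$ at $b=+0$ is slightly off. Cubic extrapolation of their entries at $b=0.02,\,0.04,\,0.06,\,0.08$ gives $1.9963$, in agreement with (A).
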